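\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Variation and differentiability of computable Lipschitz functions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the two main theorems of Freer, Kjos-Hanssen, Nies and Stephan on computable Lipschitz functions. A single nested-ball argument yields their characterization of variation functions, including its extension with Rute to the continuous case. We prove both directions of their characterization of computable randomness directly, and obtain the theorem of Brattka, Miller and Nies on monotone functions at the same time.
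\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz function on the unit interval has bounded variation, and it has a derivative almost everywhere. When the function is computable, each of these facts raises a question. Which functions arise as its variation? At which reals must its derivative exist?

Freer, Kjos-Hanssen, Nies and Stephan \cite{FKNS} answered these questions in their two main theorems. We give simpler proofs of both, using only the definitions and elementary analysis. (Their supplementary result on Schnorr randomness is not treated.) The next two subsections state the theorems and compare our arguments with the earlier ones.

\subsection{Variation functions}
Write $V(g,[x,y])$ for the variation of $g$ on $[x,y]$, and let $V_g(x)=V(g,[0,x])$. A nondecreasing function $f\colon[0,1]\to\RR$ with $f(0)=0$ is \emph{interval-r.e.} if the relation $q<f(y)-f(x)$, for rationals $q$ and $x<y$, is recursively enumerable. If $g$ is computable and Lipschitz, then $V_g$ is clearly interval-r.e.\ and Lipschitz. The first main theorem \cite[Thm.~3.4]{FKNS} is the converse: \emph{each interval-r.e.\ function with Lipschitz bound $c$ equals $V_g$ for a computable $g$ with Lipschitz bound $c$.}

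The original proof approximates a left-r.e.\ martingale from below by computable martingales, builds from them a signed martingale with prescribed variation, and converts it into a function. The extension with Rute to all continuous interval-r.e.\ functions \cite[Thm.~3.5]{FKNS} needs a retimed construction and a separate proof that the resulting function is computable.

Theorem~\ref{thm:var} gives both results at once, without martingales. One formula supplies many functions $h$, possibly noncomputable, with $V_h=f$. Their existence guarantees that a blind search for the next polygonal approximation to $g$ always ends.

The ingredients are familiar. The formula is McShane's \cite{McShane}, applied to a finite set. The search follows the proof of the computable Baire category theorem (see \cite{Brattka}). Behind it is the principle that a typical $1$-Lipschitz map preserves length; see Kirchheim, Spadaro and Sz\'ekelyhidi \cite{KSS} and the references there. To our knowledge, these ideas have not been applied to interval-r.e.\ functions before.

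\subsection{Differentiability at computably random reals}
The second main theorem \cite[Thm.~4.2]{FKNS} says that \emph{the computably random reals are exactly the points at which all computable Lipschitz functions have a derivative.}

The harder half is that the derivative exists at a computably random real $z$. In \cite{FKNS} this is quoted from the theorem of Brattka, Miller and Nies on nondecreasing functions \cite[Thm.~4.1]{BMN}. The obstacle is that a martingale sees only the dyadic intervals containing $z$, while the derivative depends on all short intervals around $z$. Brattka, Miller and Nies overcome it by betting on scaled and shifted dyadic grids. The simplest earlier proof known to us is due to Nies \cite{Nies,Blog}; see also the account in \cite[Section~2]{GT}. He uses porosity, treats upper and lower derivatives separately, and builds two martingales, one betting on $z$ and one on $z-1/3$. An invariance theorem for computable randomness is then needed to return to $z$. Galicki \cite{Galicki} develops the link between porosity and martingales in the polynomial time setting.

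We keep Nies's starting point: the dyadic slopes at $z$ converge, so the dyadic intervals with the wrong slope are holes that $z$ avoids. The new step is the single explicit martingale \eqref{eq:mart}, which shows that $z$ also avoids all but finitely many dilates of the holes. It removes the need for a second grid and for an invariance theorem. The resulting Lemma~\ref{lem:dilate} is an effective relative of Cassels' lemma \cite{Cassels}, by which dilating a sequence of shrinking intervals changes its limit superior only by a null set.

For the other half we keep the idea of \cite{FKNS} of turning success into oscillation by alternating between two phases. We bet proportionally and at half stakes, a standard device. Neither the savings property nor truncation of bets is then needed. The two halves form Theorem~\ref{thm:diff}.

\section{Preliminaries}

\subsection{Computable functions}
Functions are real-valued and defined on $[0,1]$ unless stated otherwise, and $\norm{\cdot}$ is the supremum norm. A function is \emph{computable} if its values at rationals are uniformly computable and it has a computable modulus of uniform continuity. For a Lipschitz function it is enough that the values at dyadic rationals be uniformly computable.

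A \emph{polygon} is a continuous piecewise linear function whose graph has finitely many vertices, all with rational coordinates. Polygons are dense in $C[0,1]$. If $(p_n)$ is a computable sequence of polygons and $\norm{g-p_n}\le 2^{-n}$ for all $n$, then $g$ is computable.

\subsection{Dyadic intervals and martingales}
A \emph{dyadic interval} is a closed interval $[i2^{-n},(i+1)2^{-n}]\subseteq[0,1]$. We use dyadic intervals in place of the corresponding binary strings, and write $|I|$ for the length of an interval $I$. Thus a \emph{martingale} $M$ assigns a nonnegative real to each dyadic interval, so that $M(I)$ is the average of the values on the two halves of $I$. It is \emph{computable} if $M(I)$ is a computable real uniformly in $I$. In that case we fix a computable rational-valued function $\widetilde M$ with
\[
 |\widetilde M(I)-M(I)|\le |I|.
\]

A binary expansion of $z\in[0,1]$ amounts to a nested sequence of dyadic intervals $I_n\ni z$ with $|I_n|=2^{-n}$. The real $z$ is \emph{computably random} if $\sup_n M(I_n)<\infty$ for every computable martingale $M$. A dyadic rational fails this condition, whichever expansion is used. For any other real, the $I_n$ are the only dyadic intervals containing it.

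The \emph{slope} of $f$ on $A=[x,y]$ is $S_f(A)=(f(y)-f(x))/(y-x)$. If $f$ is computable and nondecreasing, then $S_f$, restricted to dyadic intervals, is a computable martingale.

\section{Characterizing variation functions}

Fix a continuous interval-r.e.\ function $f$. Any $g$ with $V_g=f$ satisfies
\begin{equation}\label{eq:dom}
 |g(x)-g(y)|\le |f(x)-f(y)|\qquad\text{for all }x,y.
\end{equation}
We work with polygons that nearly satisfy this inequality.

\begin{definition}
Let $r>0$ be rational. A polygon $p$ is \emph{$r$-tame} if
\[
 |p(x)-p(y)|<|f(x)-f(y)|+r\qquad\text{for all }x,y\in[0,1].
\]
\end{definition}

\begin{fact}\label{fact:re}
The set of pairs $(p,r)$ such that $p$ is $r$-tame is r.e.
\end{fact}

\begin{proof}
Let $L$ be the largest absolute value of a slope of $p$. We check that $p$ is $r$-tame if and only if, for some $N\ge1$,
\begin{equation}\label{eq:grid}
 |p(j/N)-p(i/N)|+2L/N<f(j/N)-f(i/N)+r\qquad(0\le i\le j\le N).
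\end{equation}
This condition is r.e.\ because $f$ is interval-r.e.

If $p$ is $r$-tame, then by compactness the defining inequality holds with a uniform positive margin. So \eqref{eq:grid} holds for large $N$. Conversely, assume \eqref{eq:grid} and let $x\le y$. If $[x,y]$ contains a multiple of $1/N$, apply \eqref{eq:grid} to the first and last such multiples. They are within $1/N$ of $x$ and $y$ respectively, so $|p(y)-p(x)|<f(y)-f(x)+r$. Otherwise $|p(y)-p(x)|\le L/N<r$, by the case $i=j$.
\end{proof}

The next lemma involves no computability.

\begin{lemma}\label{lem:fold}
If $p$ is $r$-tame, there is a continuous $h$ with $V_h=f$ and $\norm{h-p}<r$.
\end{lemma}

\begin{proof}
By uniform continuity there is a finite set $T\subseteq[0,1]$ such that for each $x$, some $t\in T$ satisfies $|p(x)-p(t)|+|f(x)-f(t)|<r$. Let
\[
 h(x)=\min_{t\in T}\bigl(p(t)+|f(x)-f(t)|\bigr).
\]
Every term exceeds $p(x)-r$ by tameness, and some term is less than $p(x)+r$ by the choice of $T$. As $h$ is continuous, $\norm{h-p}<r$.

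We have $h=\varphi\circ f$, where $\varphi(u)=\min_{t\in T}(p(t)+|u-f(t)|)$ consists of finitely many linear pieces of slope $\pm1$. Since $f$ is continuous and nondecreasing, $[0,1]$ splits into finitely many closed intervals on each of which $h-f$ or $h+f$ is constant. Hence $V_h=f$.
\end{proof}

\begin{theorem}[{\cite[Thms.~3.4 and 3.5]{FKNS}}]\label{thm:var}
For every continuous interval-r.e.\ function $f$ there is a computable function $g$ with $V_g=f$. Any Lipschitz bound for $f$ is also one for~$g$.
\end{theorem}

\begin{proof}
For a continuous function $u$ and $k\ge1$, let
\[
 v_k(u)=\sum_{i<k}|u((i+1)/k)-u(i/k)|.
\]
Then $\sup_k v_k(u)=V_u(1)$ and $|v_k(u)-v_k(w)|\le 2k\norm{u-w}$. Let $(\alpha_n)$ be a computable list of the rationals less than $f(1)$.

\medskip\noindent\emph{Construction.}
Let $p_0=0$ and $r_0=1$. Given an $r_n$-tame polygon $p_n$, search for a polygon $p$, a positive rational $r\le2^{-n-1}$ and an integer $k\ge 1$ such that
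\begin{enumerate}
 \item[(a)] $p$ is $r$-tame,
 \item[(b)] $\norm{p-p_n}+r\le r_n$,
 \item[(c)] $v_k(p)-2kr>\alpha_n$.
\end{enumerate}
Let $p_{n+1}=p$ and $r_{n+1}=r$ for the first triple found.

\medskip\noindent\emph{Verification.}
The search is effective, since (a) is r.e.\ by Fact~\ref{fact:re} and (b), (c) are decidable. To see that it ends, take $h$ from Lemma~\ref{lem:fold} with $V_h=f$ and $\norm{h-p_n}<r_n$, and fix $k$ with $v_k(h)>\alpha_n$. Since $h$ satisfies \eqref{eq:dom}, any polygon $p$ with $\norm{p-h}<r/2$ satisfies (a). If $r$ is small enough, it also satisfies (b) and (c).

By (b), the $p_n$ converge to a function $g$ with $\norm{g-p_n}\le r_n\le2^{-n}$. So $g$ is computable. Passing to the limit in (a) gives \eqref{eq:dom}. This proves the assertion about Lipschitz bounds, and shows that for each $x$,
\[
 V(g,[0,x])\le f(x)\qquad\text{and}\qquad V(g,[x,1])\le f(1)-f(x).
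\]
The left sides add up to $V_g(1)$. For the $k$ found at step $n$, condition (c) gives
\[
 V_g(1)\ge v_k(g)\ge v_k(p_{n+1})-2kr_{n+1}>\alpha_n.
\]
Thus $V_g(1)\ge f(1)$. So both upper bounds are attained, and $V_g(x)=f(x)$.
\end{proof}

\section{Computable randomness and differentiability}

\subsection{Two consequences of computable randomness}
The first is the well-known effective form of Doob's convergence theorem \cite[Thm.~7.1.3]{DH}. We include the usual upcrossing argument.

\begin{fact}\label{fact:doob}
If $z$ is computably random and $M$ is a computable martingale, then $M(I_n)$ has a finite limit.
\end{fact}

\begin{proof}
Adding $1$, we may assume $M\ge1$. The sequence $M(I_n)$ is bounded. If it diverges, take rationals $a,b$ with $\liminf_n M(I_n)<a<b<\limsup_n M(I_n)$. Define a computable martingale $N$ that starts with capital $1$ and alternates between waiting and betting. It waits, keeping its capital, until it reaches an interval $I$ with $\widetilde M(I)+|I|<a$. It then bets, setting $N(I')=N(I)M(I')/M(I)$ for each half $I'$ of the current interval $I$, until $\widetilde M(I)-|I|>b$. Along $(I_n)$ it completes infinitely many periods of betting, and each multiplies its capital by more than $b/a$. This contradicts the randomness of $z$.
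\end{proof}

For a dyadic interval $J$ and an integer $c\ge1$, let $cJ\subseteq\RR$ be the \emph{open} interval with the same centre as $J$ and length $c|J|$. Note that $J'\subseteq J$ implies $cJ'\subseteq cJ$.

\begin{lemma}\label{lem:dilate}
Let $z$ be computably random, and let $\mathcal B$ be a computable set of dyadic intervals, none of which contains $z$. Then for each integer $c\ge1$, only finitely many $J\in\mathcal B$ satisfy $z\in cJ$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of the members of $\mathcal B$ that are maximal under inclusion. Then $\mathcal A$ is computable, and its members have disjoint interiors. For a dyadic interval $I$, let
\begin{equation}\label{eq:mart}
 M(I)=c+\frac1{|I|}\sum_{J\in\mathcal A}\bigl(|cJ\cap I|-c\,|J\cap I|\bigr).
\end{equation}
The term for $J$ vanishes if $cJ$ lies inside $I$ or is disjoint from $I$. So it can be nonzero only if $cJ$ contains an endpoint of $I$. This happens for at most $2c$ intervals $J$ of length $2^{-m}$, and each of their terms has absolute value at most $c2^{-m}$. Hence the series converges absolutely at a computable rate, and $M(I)$ is uniformly computable.

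Each term is additive in $I$, so $M$ has the averaging property. Since $\sum_{J\in\mathcal A}|J\cap I|\le|I|$, we have
\[
 M(I)\ge\sum_{J\in\mathcal A}\frac{|cJ\cap I|}{|I|}\ge0.
\]
Thus $M$ is a computable martingale. If $z\in cJ$ for $k$ different $J\in\mathcal A$, then for large $n$ these open intervals all contain $I_n$, so $M(I_n)\ge k$. As $z$ is computably random, only finitely many $J\in\mathcal A$ satisfy $z\in cJ$.

Choose $\delta>0$ smaller than the distance from $z$ to each of these finitely many $J$. If $J'\in\mathcal B$ and $z\in cJ'$, then the member of $\mathcal A$ containing $J'$ is one of them. Therefore $c|J'|>\delta$, which leaves finitely many possibilities for $J'$.
\end{proof}

\subsection{The characterization}
The equivalence of (i) and (iii) below is \cite[Thm.~4.2]{FKNS}, and that of (i) and (ii) is \cite[Thm.~4.1]{BMN}. Derivatives at $0$ and $1$ are one-sided.

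\begin{theorem}\label{thm:diff}
For $z\in[0,1]$, the following are equivalent.
\begin{enumerate}
 \item[(i)] $z$ is computably random.
 \item[(ii)] Every computable nondecreasing function is differentiable at $z$.
 \item[(iii)] Every computable Lipschitz function is differentiable at $z$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii): Let $f$ be computable and nondecreasing, and let $M$ be the martingale $S_f$. By Fact~\ref{fact:doob}, $d=\lim_n M(I_n)$ exists and is finite.

\begin{claim}\label{cl:near}
For each $c\ge 1$, we have $S_f(J)\to d$ as $|J|\to0$, where $J$ ranges over the dyadic intervals with $z\in cJ$.
\end{claim}

Take rationals $a<d<b$. The computable set $\{J:\widetilde M(J)\notin(a,b)\}$ contains only finitely many $I_n$. Delete these and apply Lemma~\ref{lem:dilate}. Then all but finitely many $J$ with $z\in cJ$ satisfy $a-|J|<S_f(J)<b+|J|$. The claim follows.

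Now fix an integer $k>2$. For $x\ne z$, let $A$ be the closed interval with endpoints $x$ and $z$, and choose $n$ with $k\le 2^n|A|<2k$. Consider the dyadic intervals $J$ of length $2^{-n}$ that meet $A$. They cover $A$ and have total length at most $(1+2/k)|A|$. Those contained in $A$ have total length at least $(1-2/k)|A|$. Since $f$ is nondecreasing,
\[
 (1-2/k)\min_J S_f(J)\le S_f(A)\le(1+2/k)\max_J S_f(J).
\]
Each of these $J$ satisfies $z\in(4k+1)J$. By Claim~\ref{cl:near}, the minimum and the maximum both tend to $d$ as $x\to z$. Since $k$ was arbitrary, $f'(z)=d$.

\medskip\noindent
(ii)$\Rightarrow$(iii): If $f$ has an integer Lipschitz bound $c$, apply (ii) to $f(x)+cx$.

\medskip\noindent
(iii)$\Rightarrow$(i): Suppose that a computable martingale $M$ is unbounded along $(I_n)$. Adding $1$, we may assume $M>0$.

Two players share a total capital of $12$, and start with $6$ each at $[0,1]$. At each dyadic interval one of them is \emph{active}; initially it is the first. On passing from $I$ to a half $I'$, the active player's capital is multiplied by
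\[
 \rho=\frac12\Bigl(1+\frac{M(I')}{M(I)}\Bigr),
\]
and her opponent holds the rest. The factors for the two halves have average $1$, and
\begin{equation}\label{eq:rho}
 \sqrt{M(I')/M(I)}\le\rho\le 3/2.
\end{equation}
We approximate her new capital $a$ until one of the inequalities $a<8$ and $a>7$ is verified. If $a<8$ is verified first, she remains active at $I'$. Otherwise her opponent, who then holds less than $5$, becomes active.

By induction and \eqref{eq:rho}, the active player always holds less than $8$, and both capitals stay in $(0,12)$. So the first player's capital is a computable martingale $B$ with $0<B<12$. If one player were active at $I_n$ for all $n\ge m$, then by \eqref{eq:rho} her capital at $I_n$ would be at least a positive constant times $\sqrt{M(I_n)}$, which is unbounded. Hence the roles change infinitely often along $(I_n)$. It follows that $B(I_n)>7$ infinitely often and $B(I_n)<5$ infinitely often.

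Define $f$ on the dyadic rationals by $f(0)=0$ and $S_f(I)=B(I)$ for all dyadic $I$; this is consistent because $B$ is a martingale. Then $f$ extends to a computable function with Lipschitz bound $12$. If $f'(z)$ existed, then $S_f(I_n)=B(I_n)$ would converge to it, because $z\in I_n$. So (iii) fails.
\end{proof}

\section{Discussion}

We end with three remarks on the scope of the arguments.

\medskip\noindent
1. The construction in Theorem~\ref{thm:var} can start from any $r_0$-tame polygon with $r_0\le1$. Therefore the computable functions $g$ with $V_g=f$ are uniformly dense among all functions satisfying \eqref{eq:dom}.

\medskip\noindent
2. The real $\sum_{J\in\mathcal A}|J|$ in Lemma~\ref{lem:dilate} need not be computable, so one cannot simply add up the measures $|cJ\cap I|$. The subtraction in \eqref{eq:mart} cancels everything except the contributions at the endpoints of $I$, and these decay geometrically.

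\medskip\noindent
3. Lemma~\ref{lem:dilate} fails if $\mathcal B$ is merely r.e. Let $z$ be Chaitin's $\Omega$, which is left-r.e.\ and computably random, and let $\mathcal B$ consist of the dyadic intervals to the left of $z$. For all large $n$, the left neighbour $J$ of $I_n$ belongs to $\mathcal B$ and satisfies $z\in3J$.

\end{document}
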